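\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{obs}{Observation}
\newtheorem{problem}{Problem}
\newcommand{\Proof}{\noindent\textbf{Proof. }}
\newcommand{\smallqed}{{\tiny ($\Box$)}}
\newcommand{\s}{{\rm s}}
\newcommand{\K}{\mathcal{K}}

\title{Connected domination number of graphs with minimum degree six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linial conjectured that a connected graph of order $n$ and minimum degree $\delta$ has a spanning tree with at most $3n/(\delta+1)+O(1)$ non-leaves. This is known to be true for $\delta\le5$ and false for sufficiently large $\delta$. We settle the first open case, $\delta=6$, in the negative, and locate the correct coefficient between $13/30$ and $4/9$. The upper bound, which improves the previous $10/21$, is proved by vertex weights and discharging. We also disprove the conjecture for every $\delta\ge8$.
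\end{abstract}

\section{Introduction}
This paper concerns the smallest connected dominating sets of graphs with $n$ vertices and minimum degree $\delta$. For $\delta=6$, we prove $\gamma_c\le(4n-13)/9$ and construct graphs with $\gamma_c\ge 13n/30-O(1)$. Since $13/30>3/7$, six is the smallest minimum degree for which Linial's conjecture fails. A similar construction refutes the conjecture for all $\delta\ge8$. The case $\delta=7$ is not decided here.

\paragraph{Standard definitions.}
The graph $G$ is always finite, simple and connected. We write $d(v)$, $N(v)$ and $N[v]$ for the degree and the open and closed neighborhoods of a vertex $v$, and $N[S]$ for the union of the closed neighborhoods of the vertices in $S$. A set $D$ is a \emph{connected dominating set} if $N[D]=V(G)$ and $G[D]$ is connected. The smallest size of such a set is $\gamma_c(G)$. For $n\ge3$, the maximum number of leaves in a spanning tree of $G$ is $n-\gamma_c(G)$. A graph is \emph{factor-critical} if deleting any one vertex leaves a graph with a perfect matching.

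\paragraph{General bounds in terms of the order and minimum degree.}
Linial conjectured (see~\cite{KW,J}) that for each $\delta\ge3$ there is a constant $c_\delta$ such that
\begin{equation}\label{eq:linial}
\gamma_c(G)\le\frac{3n}{\delta+1}-c_\delta
\end{equation}
whenever $G$ has minimum degree at least $\delta$. A necklace made of copies of $K_{\delta+1}-e$ shows that the coefficient cannot be smaller. Alon's probabilistic lower bound~\cite{A90} implies that~\eqref{eq:linial} fails for sufficiently large $\delta$. The correct coefficient is asymptotic to $\ln(\delta+1)/(\delta+1)$ as $\delta\to\infty$, by the upper bound of Caro, West and Yuster~\cite{CWY}, later sharpened by Alon~\cite{A23}.

\paragraph{Bounds for small minimum degrees.}
The conjecture holds for $\delta=3,4$ (Kleitman and West~\cite{KW}; the case $\delta=3$ is also due to Linial and Sturtevant) and for $\delta=5$ (Griggs and Wu~\cite{GW}). For $\delta=6$, the best bound has been $\gamma_c\le10n/21$, due to Simarova~\cite{S}. For $\delta=7$, Jahanbekam~\cite{J} recently proved $\gamma_c\le(1-\frac{25200}{46189})n\approx0.4544\,n$. Our coefficient $4/9$ improves both. The paper~\cite{J} records the case $\delta=6$, and the question of where the conjecture first fails, as open.

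\paragraph{Our approach.}
We adapt the method by which Bujt\'as~\cite{B} proved that graphs of minimum degree five have domination number at most $n/3$; see also~\cite{BK}. In that method the vertices are weighted according to their status, local steps lower the total weight at a prescribed rate, and discharging shows that when no local step is available, all remaining vertices can be dominated at the same rate. In our setting the chosen set must stay connected, and the last step uses the Gallai--Edmonds decomposition of an auxiliary multigraph. The reward for a dominated vertex that loses its last undominated neighbor is the ``dead leaves'' idea of~\cite{KW,GW}. The counterexamples arise from configurations that defeat the corresponding weights for $3/7$, but their verification is independent of the upper bound.

\paragraph{Residual graph.}
We use the coloring from~\cite{B}. Given $D\subseteq V(G)$, a vertex is \emph{white} if it is outside $N[D]$, \emph{blue} if it is in $N[D]$ and has a white neighbor, and \emph{red} otherwise. The three classes are $W$, $B$ and $R$. The \emph{residual graph} $G_D$ is this colored graph with only the edges that meet $W$. The numbers of white and blue neighbors of $v$ are $d_W(v)$ and $d_B(v)$. A blue vertex with $d_W=1$ is a \emph{blue leaf}. The following facts are immediate.

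\begin{obs}\label{obs}
Let $D\subseteq V(G)$.
\begin{itemize}
\item[$(i)$] We have $D\subseteq R$, and $d_W(w)+d_B(w)=d(w)$ for every $w\in W$.
\item[$(ii)$] If $A\subseteq W\cup B$ is added to $D$, the vertices that stop being white are those of $X(A)=W\cap N[A]$. A vertex $v\in W\cup B$ turns red exactly when $W\cap N[v]\subseteq X(A)$. In particular, all of $A$ turns red.
\item[$(iii)$] If $G[D]$ is connected and $A\subseteq B$, then $G[D\cup A]$ is connected.
\end{itemize}
\end{obs}

\paragraph{Structure of the paper.}
Section~\ref{sec:upper} contains the upper bound for minimum degree $6$, and Section~\ref{sec:six} the counterexamples. Section~\ref{sec:eight} treats $\delta\ge8$.

\section{An upper bound for minimum degree $6$}\label{sec:upper}

\begin{theorem}\label{thm:upper}
Every connected graph $G$ of order $n$ and minimum degree at least $6$ satisfies $\gamma_c(G)\le\frac{4n-13}{9}$. Equivalently, $G$ has a spanning tree with at least $\frac{5n+13}{9}$ leaves.
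\end{theorem}

\begin{proof}
Let $D$ be a nonempty set that induces a connected subgraph, and put
$$f(G_D)=4|W|+|B|.$$
Call a nonempty set $A\subseteq W\cup B$ \emph{admissible} if $G[D\cup A]$ is connected. Let $r(A)$ be the number of vertices of $W\cup B$ that turn red when $A$ is added to $D$. The \emph{surplus} of $A$ is
$$\s(A)=f(G_D)-f(G_{D\cup A})-9|A|=3|X(A)|+r(A)-9|A|.$$
Numerical estimates of $\s(A)$ below list these last three terms in this order.

\paragraph{Property 1.} Some admissible set $A$ has $\s(A)\ge0$.
\medskip

We show that Property 1 holds whenever $W\ne\emptyset$. Assume that $W\neq\emptyset$ and that every admissible set has negative surplus.

\paragraph{Claim A.} Every blue vertex has at most two white neighbors. Every white vertex with a blue neighbor has at most three white neighbors, and hence at least three blue ones.

\Proof A blue vertex $u$ with $d_W(u)\ge3$ would give $\s(\{u\})\ge9+1-9$. Suppose that a white vertex $w$ has $d_W(w)\ge4$ and $d_B(w)\geq1$. If $|X(\{u,w\})|\ge6$ for some blue neighbor $u$ of $w$, then $\s(\{u,w\})\ge18+2-18$. Otherwise $d_W(w)=4$, $d_B(w)\ge2$, and every blue neighbor $u$ of $w$ has all its white neighbors in $N[w]$. Then $\s(\{u,w\})\ge15+3-18=0$. \smallqed

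\paragraph{Claim B.} Every white vertex has a blue neighbor.

\Proof Call a white vertex \emph{deep} if it has no blue neighbor, and suppose that deep vertices exist. Since $G$ is connected, some deep vertex $z$ has a neighbor $w$ that is not deep. This neighbor is white.

Consider any such pair $z,w$, any blue neighbor $u$ of $w$, and $A=\{u,w,z\}$. Then $N[z]\subseteq X(A)$. If $|X(A)|\ge8$, then $\s(A)\ge24+3-27=0$. Hence
\begin{equation}\label{eq:deep}
d(z)=6\quad\text{and}\quad X(A)=N[z].
\end{equation}
As $u$ was arbitrary, all blue neighbors of $w$ turn red. On the other hand, $\s(A)<0$ gives $r(A)\le5$. Thus $d_B(w)=d_W(w)=3$, and only $w$, $z$ and the three blue neighbors of $w$ turn red.

Suppose that $z$ has a second non-deep neighbor $w'$. Applying~\eqref{eq:deep} to $z,w'$ shows that the three blue neighbors of $w'$ have all their white neighbors in $N[z]$. They therefore turn red when $A$ is added, so they are the blue neighbors of $w$. By Claim A, we get $\s(\{u\})\ge6+3-9=0$. So $w$ is the only non-deep vertex in $N[z]$.

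The three white neighbors $z_1,z_2,z_3$ of $w$ lie in $N[z]$, so they are deep, and the above applies to each of them. Consequently $\{w,z_1,z_2,z_3\}$ is a clique, and each $z_i$ has a set $P_i$ of exactly three further neighbors, all deep. The sets $P_i$ are distinct, because adding $\{u,w,z_i\}$ does not turn $z_j$ red for $j\ne i$.

Each $y\in P_i$ has at most two neighbors outside $N[z_i]$, since otherwise $\s(\{u,w,z_i,y\})\ge30+6-36=0$. Also, $y$ is not adjacent to $w$. Hence $y$ lies in at least two of $P_1,P_2,P_3$. If it lies in exactly two, then $d(y)=6$ and $y$ is adjacent to all other vertices of both sets. Three distinct $3$-sets in which every element is covered at least twice have the form
$$P_1=\{c,y_2,y_3\},\qquad P_2=\{c,y_1,y_3\},\qquad P_3=\{c,y_1,y_2\}.$$
Put $Y=\{w,z_1,z_2,z_3,y_1,y_2,y_3,c\}$. Each $y_i$ has exactly one neighbor outside $Y$, and $c$ is adjacent to every other vertex of $Y$ except $w$.

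If $d(c)=6$, then $A=\{u,w,z_2,y_1\}$ dominates $Y$ and one more white vertex. The three blue neighbors of $w$ turn red, and so do $w,z_1,z_2,z_3,y_1,c$. Thus $\s(A)\ge27+9-36=0$.

Otherwise $c$ has a neighbor $t\notin Y$. Since $d(c)\ge7$, it follows from~\eqref{eq:deep} that $t$ is deep. If $t$ is adjacent to some $y_i$, then $A=\{u,w,z_1,c\}$ dominates $Y\cup\{t\}$ and turns $y_i$ red. Again $\s(A)\ge27+9-36=0$. If $t$ is adjacent to no $y_i$, it has at least five neighbors outside $Y$, and $\s(\{u,w,z_1,c,t\})\ge42+9-45>0$. \smallqed
\medskip

Every white vertex now has $d_W\le3$ and $d_B\ge6-d_W\geq3$. Define a multigraph $H$ on $W$ by regarding each blue vertex with two white neighbors as an edge joining them. Neighbors in $H$ are called \emph{$H$-neighbors}; otherwise adjacency refers to $G$. A nonempty matching $A$ of $H$ is an admissible set, and $X(A)$ is the set of vertices it covers. For $K\subseteq W$, let $b(K)$ be the number of blue vertices with a neighbor in $K$.

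A white vertex $w$ is \emph{closed} if all its $H$-neighbors belong to $N(w)$, and \emph{open} otherwise.

\paragraph{Claim C.} If $K$ is the vertex set of a triangle in $H$, then $b(K)\ge6$.

\Proof First consider any white vertex $w$ with $d_W(w)=3$. If an edge $u$ of $H$ joins $w$ to a vertex outside $N(w)$, then $|X(\{u,w\})|=5$, so only $u$ and $w$ may turn red. If $w$ is closed, then $|X(\{u,w\})|=4$ and $r(\{u,w\})\le5$ for any blue neighbor $u$. This gives two facts.
\begin{itemize}
\item[(a)] If $w$ is incident with parallel edges of $H$, or has an $H$-neighbor in $N(w)$, then $w$ is closed.
\item[(b)] If $w$ is closed, at most four blue vertices have all their white neighbors in $N[w]$.
\end{itemize}
Suppose that $b(K)\le5$, and let $m$ be the number of edges of $H[K]$. We have $m\le b(K)$ and $\sum_{v\in K}d_B(v)=b(K)+m\ge9$. So $m\ge4$ and the sum is at most $10$. Hence $H[K]$ has parallel edges, and one of their ends, say $x$, has $d_B(x)=d_W(x)=3$. By (a), $x$ is closed, so $K\subseteq N[x]$. By (b), $m=4$. It follows that $b(K)=5$ and that all vertices of $K$ have $d_B=d_W=3$. By (a), they are all closed. Let $v\in K$ be adjacent to the fifth blue vertex. All five blue vertices have their white neighbors in $N[v]$, contrary to (b). \smallqed
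\medskip

A white vertex is \emph{light} if it is isolated in $H$ and has at most four blue neighbors. These neighbors are necessarily blue leaves. A white neighbor of a light vertex is a \emph{donor}.

\paragraph{Claim D.} A donor $x$ has exactly one light neighbor $w$ and satisfies $d_W(x)\le2$. The number of its $H$-neighbors is neither $0$ nor $2$. If $d_W(x)=2$, this number is not $3$ either, and $d_B(w)=d_W(w)=3$.

\Proof Let $w$ be a light neighbor of $x$. Choose a blue neighbor $u$ of $x$; if $x$ is open, choose an edge of $H$ leading outside $N[x]$. Adding $A=\{u,x\}$ turns the blue leaves at $w$ red.
\begin{itemize}
\item If $x$ is open, then $|X(A)|=d_W(x)+2$ and $r(A)\ge2+d_B(w)$.
\item If $x$ is closed, then $|X(A)|=d_W(x)+1$ and $r(A)\ge1+d_B(x)+d_B(w)$.
\end{itemize}
In both cases $d_W(x)=3$ gives $\s(A)>0$, and $d_W(x)=2$ gives $\s(A)\ge d_B(w)-4$.

Thus $d_W(x)\le2$. If $d_W(x)=2$, then $d_B(w)=d_W(w)=3$, and no vertex turns red except those just counted. In particular, the other white neighbor of $x$ is not light. If such an $x$ is closed, it has at most one $H$-neighbor. If it is open, the same conclusion for every choice of $u$ shows that $x$ has no blue leaf and no parallel edges, so it has at least four $H$-neighbors.

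Next suppose that $d_W(x)=1$ and that $x$ has exactly two $H$-neighbors, joined to it by $m\ge m'$ edges. Let $x$ have $p$ blue leaves. Since $m+m'+p\ge5$, we have $m+p\ge3$. Any one of the $m$ edges then has surplus at least $6+3-9=0$.

Finally, suppose that $x$ is isolated in $H$, so that it has at least four blue leaves. For a blue leaf $u'$ at $w$ we obtain
$$\s(\{u',w\})\ge3(d_W(w)+1)+(5+d_B(w))-18\ge2d_W(w)-4\ge0.$$
This proves the claim. \smallqed

\paragraph{Claim E.} If five vertices are pairwise adjacent in $H$, none of them is a donor with two white neighbors.

\Proof Let $K$ be the set of these five vertices, let $x\in K$ be such a donor, and let $w$ be its light neighbor. Then $w\notin K$ and $d_W(w)=d_B(w)=3$. Take a blue leaf $u$ at $w$, and put $j=|N(w)\cap K|$.

If $j=3$, adding $\{u,w\}$ turns red the vertex $w$, its three blue leaves and three edges of $H[K]$. The surplus is at least $12+7-18>0$.

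If $j=1$, take $u$, $w$ and a perfect matching of $H[K]-x$. This set dominates $K\cup N[w]$ and turns ten edges of $H[K]$ red. Its surplus is at least $24+14-36>0$.

If $j=2$, let $K\setminus N(w)=\{y_1,y_2,y_3\}$. Take $x$, $w$, an edge $xy_1$ of $H$ and an edge $y_2y_3$ of $H$. This set is admissible, dominates $K$ and all white neighbors of $w$, and has surplus at least $21+15-36=0$. \smallqed
\medskip

By the Gallai--Edmonds theorem (see~\cite{LP}), there is a set $S\subseteq W$ with the following properties. Every even component of $H-S$ has a perfect matching, every odd component is factor-critical, and $S$ can be matched into distinct odd components. We identify components with their vertex sets. Let $\K$ be the family of odd components $K$ that have an $H$-neighbor in $S$ and satisfy $b(K)\ge\frac32(|K|+1)$.

\paragraph{Claim F.} There is a matching $M$ of $H$ that covers $S$, all even components and all members of $\K$, and misses at most one vertex in each remaining odd component.

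\Proof Let $\Gamma$ be the bipartite graph that joins each odd component to its $H$-neighbors in $S$. We show that $\Gamma$ has a matching covering $\K$. If not, take an inclusion-minimal subfamily of $\K$ violating Hall's condition. It has at least two members. Deleting one leaves a nonempty family $\K'$ that can be matched \emph{onto} its neighborhood $S'$ in $\Gamma$.

By factor-criticality, $Y=S'\cup\bigcup_{K\in\K'}K$ has a perfect matching $A$ in $H$, and $|Y|=\sum_{K\in\K'}(|K|+1)$. Every blue vertex with a neighbor in a member of $\K'$ turns red when $A$ is added, and no blue vertex has neighbors in two members. Hence $\s(A)\ge3|Y|+\frac32|Y|-\frac92|Y|=0$, a contradiction.

So $\Gamma$ has a matching covering $\K$, and also one covering $S$. The Mendelsohn--Dulmage theorem~\cite{MD} states that, in a bipartite graph, two such subsets of opposite sides can be covered by a single matching. Extending that matching inside the components gives $M$. \smallqed

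\paragraph{Discharging.}
Give charge $4$ to every white vertex and charge $1$ to every blue vertex, so that the total is $f(G_D)$. Apply two rules.
\begin{itemize}
\item Each blue vertex divides its charge equally among its white neighbors.
\item Each donor sends $2/3$ to its light neighbor.
\end{itemize}
By Claim D, a vertex that is isolated in $H$ is not a donor. If it is not light, it ends with at least $4+5=9$. If it is light, it ends with $4+d_B+\frac23d_W\ge9$. For the other white vertices, the final charge is at least
$$\tfrac{11}2\ \text{ for a non-donor},\qquad \tfrac{35}6\ \text{ for a donor with } d_W=1,$$
and at least $\frac{16}3$ for a donor with $d_W=2$. In particular, every white vertex has at least $9/2$. We check that each odd component $K\notin\K$ has total charge at least $\frac92(|K|+1)$.
\begin{itemize}
\item If $|K|=1$, then $b(K)\ge3$. As $K\notin\K$, its vertex is isolated in $H$ and has charge at least $9$.
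\item If $|K|=3$, then $K$ spans a triangle, and $b(K)\ge6$ by Claim C. As $K\notin\K$, it is a component of $H$. Each of its vertices has exactly two $H$-neighbors, so none is a donor. The charge is $12+b(K)\ge18$.
\item If $|K|=5$ and $K$ contains at most three donors with $d_W=2$, the charge is at least $3\cdot\frac{16}3+2\cdot\frac{11}2=27$. Suppose that $K$ contains at least four such donors. Then $\sum_{v\in K}d_B(v)\ge19$, so $b(K)\ge10$ and $K$ is a component of $H$. By factor-criticality, each vertex of $K$ has at least two $H$-neighbors. By Claim D, each of these donors has four. Thus the vertices of $K$ are pairwise adjacent in $H$, contrary to Claim E.
\item If $|K|\ge7$, the charge is at least $\frac{16}3|K|\ge\frac92(|K|+1)$.
\end{itemize}
Let $M$ miss $q$ vertices. Form $A$ from $M$ by adding one blue neighbor of each missed vertex. Then $A$ is admissible, $f(G_{D\cup A})=0$, and
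$$9|A|\le\tfrac92|W|+\tfrac92q\le f(G_D).$$
So $\s(A)\ge0$. This contradiction establishes Property 1.
\medskip

Start with $D_0=\{v\}$ for any vertex $v$. Then $f(G_{D_0})\le4(n-1-d(v))+d(v)\le4n-22$. Repeated use of Property 1 produces a connected dominating set $D$ with $9(|D|-1)\le4n-22$, as required.
\end{proof}

\section{Counterexamples of minimum degree $6$}\label{sec:six}

\begin{theorem}\label{thm:six}
For every integer $t\ge0$ there is a connected graph $G$ of minimum degree $6$ and order $60t+13$ with $\gamma_c(G)\ge26t+1$. Hence~\eqref{eq:linial} fails for $\delta=6$, whatever the constant $c_6$ is.
\end{theorem}

The weights indicate what to look for. In an attempt to prove the coefficient $3/7$, a white vertex is worth $3$ and a selected vertex costs $7$. Passing through a $K_6$ by selecting two of its vertices leaves $18-14=4$ units, one for each of the other four vertices. We construct a white graph on $27$ vertices with two blue leaves whose domination requires $12$ further selections. These cost $84$, while only $3\cdot27+2=83$ is available.

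We describe the construction for general $\delta$, since it is used again in Section~\ref{sec:eight}. A \emph{rooted graph} is a connected graph $F$ with a nonempty proper subset of vertices called \emph{roots}. Its \emph{cost} is the minimum size of a set $A$ such that $A$ dominates all non-roots and every component of $F[A]$ contains a root. We say that $F$ has \emph{type} $(n,c,a,b)$ if
\begin{itemize}
\item $F$ has $n$ vertices and cost at least $c$;
\item $F$ has $a$ roots, each adjacent to at least $b$ non-roots;
\item every non-root has degree at least $\delta$.
\end{itemize}
For rooted graphs $F_1,\dots,F_p$, define $J_a(F_1,\dots,F_p)$ as follows. Take disjoint copies of them, make the set $U$ of all their roots a clique, and add $a$ new vertices, each adjacent to all of $U$. Only the new vertices are roots of the resulting graph.

\begin{lemma}\label{lem:join}
Let $F_i$ have type $(n_i,c_i,a_i,b_i)$ for $1\le i\le p$, and put $u=\sum a_i$. If $b_i+(u-1)+a\ge\delta$ for every $i$, then $J_a(F_1,\dots,F_p)$ has type $\bigl(a+\sum n_i,\ 1+\sum c_i,\ a,\ u\bigr)$.
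\end{lemma}

\begin{proof}
Only the cost needs an argument. Let $A$ be a set as in the definition of the cost of the new graph. It contains a new root. The non-roots of $F_i$ have no neighbors outside $F_i$, so $A\cap V(F_i)$ dominates them. A path in $A$ from a vertex of $F_i$ to a new root must reach a root of $F_i$ before it uses an added edge. Therefore $|A\cap V(F_i)|\ge c_i$ for each $i$.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $F_i$ have type $(n_i,c_i,a_i,1)$ for $1\le i\le p$, where $\sum a_i=\delta-2$. Put $N=2+\sum n_i$ and $C=2+\sum c_i$. For every $t\ge0$ there is a connected graph $G$ of minimum degree $\delta$ and order $tN+2\delta+1$ with $\gamma_c(G)\ge tC+1$.
\end{lemma}

\begin{proof}
Let $T_0$ be $K_{\delta+1}$ with one root, and define
$$T_{j+1}=J_1\bigl(J_1(F_1,\dots,F_p,T_j)\bigr).$$
By induction and Lemma~\ref{lem:join}, $T_j$ has type $(jN+\delta+1,\,jC+1,\,1,\,1)$. The degree conditions for the inner and outer operations are $1+(\delta-2)+1\ge\delta$ and $(\delta-1)+0+1\ge\delta$.

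Obtain $G$ by joining the root of $T_t$ to all vertices of a new $K_\delta$. The root is a cut vertex, so it belongs to every connected dominating set $D$ of $G$. The set $D\cap V(T_t)$ induces a connected subgraph and dominates $T_t$. Hence $|D|\ge tC+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
Let $\delta=6$. Take three disjoint triangles $x_1x_2x_3$, $y_1y_2y_3$ and $z_1z_2z_3$. Add the edges $x_iy_i$ for all $i$, and the edges $z_ix_j$ and $z_iy_j$ for all $i\ne j$. The result is the complement of the Petersen graph with one vertex deleted. Add a root $p$ adjacent to $x_1,x_2,x_3$ and a root $q$ adjacent to $y_1,y_2,y_3$, and call this rooted graph $F_0$. All nine non-roots have degree $6$.

\paragraph{Claim G.} The cost of $F_0$ is at least $4$.

\Proof Otherwise some set $A$ of exactly three vertices dominates the non-roots and has a root in each component, since a smaller such set can be enlarged. If $A$ contains both roots, its third vertex is $x_i$ or $y_i$ for some $i$, and $z_i$ is undominated.

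By symmetry we may now assume $A=\{p,x_i,v\}$, where $v$ is a non-root adjacent to $p$ or $x_i$. For a suitable labeling $\{i,j,\ell\}=\{1,2,3\}$, the vertex $v$ is $x_j$, $y_i$ or $z_j$. In these three cases $y_\ell$, $z_i$ and $y_j$, respectively, are undominated. \smallqed
\medskip

Three applications of Lemma~\ref{lem:join} give the following types.
\begin{center}
\begin{tabular}{lcc}
rooted graph & degree condition & type\\ \hline
$F_0$ & & $(11,4,2,3)$\\
$F_1=J_2(F_0)$ & $3+1+2=6$ & $(13,5,2,2)$\\
$F_2=J_1(F_1,F_1)$ & $2+3+1=6$ & $(27,11,1,4)$\\
$F_3=J_2(F_2)$ & $4+0+2=6$ & $(29,12,2,1)$
\end{tabular}
\end{center}
Apply Lemma~\ref{lem:chain} to two copies of $F_3$. Then $N=60$ and $C=26$. The resulting graphs satisfy $7\gamma_c(G)-3n\ge2t-32$, which is unbounded.
\end{proof}

\section{Graphs of minimum degree at least $8$}\label{sec:eight}

\begin{theorem}\label{thm:eight}
For every $\delta\ge8$ there are $\varepsilon>0$ and arbitrarily large connected graphs $G$ of minimum degree $\delta$ with $\gamma_c(G)\ge\bigl(\frac3{\delta+1}+\varepsilon\bigr)|V(G)|$.
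\end{theorem}

\begin{proof}
Put $h=\lfloor(\delta-1)/2\rfloor$ and $h'=\delta-1-h\ge h$. Take a complete graph on disjoint sets $Z$ and $O$, where $|Z|=\delta-h$ and $|O|=h+2\ge|Z|$. Delete a matching between $Z$ and $O$ that covers $Z$, and add a root $w$ adjacent to all of $Z$. Call the result $L$. Its non-roots have degree at least $\delta$, and no set $\{w,z\}$ with $z\in Z$ dominates $O$. So $L$ has type $(\delta+3,3,1,\delta-h)$.

For $\delta\ge10$, let $L'=L$. For $\delta\in\{8,9\}$, let $Z'$ be $\{1,\dots,4\}$ or $\{1,\dots,6\}$, respectively, and consider these four partitions of $Z'$ (one is repeated when $\delta=8$):
\begin{align*}
\delta=8:&\quad 12|34,\quad 12|34,\quad 13|24,\quad 14|23;\\
\delta=9:&\quad 123|456,\quad 124|356,\quad 125|346,\quad 126|345.
\end{align*}
In both cases, any two elements share a part in some partition. To form $L'$, make $Z'$ a clique and join a root $w$ to all of it. For each of the eight parts, add a vertex adjacent to the elements of that part. Join two of these eight vertices unless they come from the same partition. Every non-root has degree at least $\delta$.

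\paragraph{Claim H.} For $\delta\in\{8,9\}$, the cost of $L'$ is at least $4$.

\Proof A connected set of three vertices containing $w$ has one of two forms. If it is $\{w,z,z'\}$ with $z,z'\in Z'$, choose a part containing $z$ and $z'$. If it is $\{w,z,o\}$, where $o$ represents a part containing $z$, choose that part. In either case, the vertex representing the other part of the same partition is undominated. \smallqed
\medskip

Thus $L'$ has type $(13,4,1,4)$ for $\delta=8$ and type $(15,4,1,6)$ for $\delta=9$. For every $\delta\ge8$, its root has degree at least $\delta-h'$. Since $h+h'=\delta-1$, Lemma~\ref{lem:join} applies at each step of
$$F=J_1\Bigl(J_1\bigl(J_h(L),\,J_{h'}(L')\bigr)\Bigr).$$
It shows that $F$ has type $(m,c,1,1)$, where
$$(m,c)=\begin{cases}(33,11)&\text{if }\delta=8,\\ (37,11)&\text{if }\delta=9,\\ (3\delta+7,10)&\text{if }\delta\ge10.\end{cases}$$
Apply Lemma~\ref{lem:chain} to $\delta-2$ copies of $F$. Then
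$$(\delta+1)C-3N=(\delta-2)\bigl((\delta+1)c-3m+2\bigr).$$
The last factor equals $2$, $1$ and $\delta-9$ in the three cases. Hence $C/N>3/(\delta+1)$, and the theorem follows by taking $t$ large.
\end{proof}

\section{Concluding remarks}
Let $\rho_\delta$ be the limit superior, as $n\to\infty$, of the largest value of $\gamma_c(G)/n$ over connected graphs of order $n$ and minimum degree at least $\delta$. Theorems~\ref{thm:upper} and~\ref{thm:six} give
$$\frac37<\frac{13}{30}\le\rho_6\le\frac49.$$
The two bounds on $\rho_6$ differ by $1/90$, and we do not know whether either is sharp.

Together with~\cite{KW,GW}, our results decide Linial's conjecture for every minimum degree except one: it holds for $3\le\delta\le5$ and fails for $\delta=6$ and for all $\delta\ge8$. For $\delta=7$, the necklace and Theorem~\ref{thm:upper} give $3/8\le\rho_7\le4/9$. By Lemma~\ref{lem:chain}, a rooted graph of type $(m,c,1,1)$ for $\delta=7$ with $8c\ge3m-1$ would refute the conjecture in this case too. We have not found one.

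\begin{problem}
Is there a constant $c$ such that $\gamma_c(G)\le\frac{3n}8+c$ for every connected graph $G$ of order $n$ and minimum degree at least $7$?
\end{problem}

\end{document}
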